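\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Co}{\mathbf{Co}}
\newcommand{\es}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\Q}[1]{\textup{(Q$_{#1}$)}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{stat}{\name}
\newcommand{\name}{}
\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
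\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Homomorphic images of sublattices of Tamari lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bT$ (resp., $\bP$) be the class of all lattices that embed into a Tamari lattice (resp., a permutohedron), and let $\bV$ be the variety generated by $\bT$. Santocanale and Wehrung asked whether $\bT$ consists of the finite bounded members of some variety, and whether it is at least closed under homomorphic images. We establish the following:
\begin{itemize}
\item[(1)] Both answers are negative: a $17$-element member of $\bT$ has a $16$-element homomorphic image outside $\bT$.
\item[(2)] A $29$-element member of $\bT$ has a homomorphic image outside $\bP$.
\item[(3)] For every $m$, some finite member of $\bV$ lies outside $\bP$, although all its $m$-generated sublattices belong to $\bT$.
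\item[(4)] Continuum many quasivarieties, each generated by finite lattices, lie between $\bT$ and $\bV$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The \emph{permutohedron} $\sP(n)$ is the symmetric group on $n$ letters under the weak order. It is a lattice, and it contains as a sublattice the \emph{Tamari lattice} $\sA(n)$ of all binary bracketings of $n+1$ symbols. We write $\bT$ for the class of all lattices that embed into some $\sA(n)$, $\bP$ for the class of all lattices that embed into some $\sP(n)$, and $\bV$ for the variety generated by $\bT$.

In 1971, G. Gr\"atzer \cite[Problem~6]{Gr71} asked for a description of $\bT$. By A. Urquhart \cite{Ur78}, the members of $\bT$ are \emph{bounded} homomorphic images of free lattices, and W. Geyer \cite{Ge94} conjectured that every finite bounded lattice belongs to $\bT$. L. Santocanale and F. Wehrung \cite{SaWe1} refuted the conjecture by finding nontrivial identities of Tamari lattices. They later proved that the equational theory of $\bV$ is decidable \cite{SaWe2}.

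It is natural to hope that identities are the only further obstruction. This is what happens for the lattices $\Co(P)$ of order-convex subsets of posets, by work of M. Semenova and F. Wehrung \cite{SeWe1,SeWe2}:

\begin{all}{Theorem}
The lattices that embed into some $\Co(P)$ form a finitely based variety. For each $n\geq1$, so do those that embed into some $\Co(P)$ with $P$ of length at most $n$.
\end{all}

Problem~(4) of \cite[Section~13]{SaWe1} asks for the Tamari analogue. Is $\bT$ the class of finite bounded members of some variety? In particular, is $\bT$ closed under homomorphic images? We settle this problem.

\begin{all}{Theorem~\ref{T:Main}}
The class $\bT$ is not closed under homomorphic images. In fact, some member of $\bT$ has a homomorphic image that embeds into no permutohedron.
\end{all}

The closest earlier result concerns $\bP$. It is shown in \cite{SaWe1} that a certain lattice $\sB(3,3)$ is a homomorphic image of a sublattice of $\sP(12)$ and does not belong to $\bP$. That example does not apply to $\bT$, because its sublattice $\sB(2,2)$ already fails an identity of Tamari lattices. Theorem~\ref{T:Main} treats at once every class between $\bT$ and $\bP$.

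Our examples belong to a series of lattices $\sL(\cF)$, indexed by families $\cF$ of finite sets. All of them lie in $\bV$, and we determine exactly which of them belong to $\bT$ and which to $\bP$ (Theorem~\ref{T:Class}). This yields two further results, which measure the gap between $\bT$ and $\bV$:
\begin{itemize}\em
\item[---] Among the finite members of $\bV$, no class between $\bT$ and $\bP$ can be singled out by finitely many quasi-identities or forbidden sublattices \textup{(Corollary~\ref{C:NFB})}.
\item[---] There are continuum many quasivarieties, generated by finite lattices, between $\bT$ and $\bV$ \textup{(Theorem~\ref{T:Cont})}.
\end{itemize}

The method is that of \cite{SeWe2}. There, one labels the points of a poset by join-irreducible elements so that the join-covers are realized geometrically, and one sends a lattice element to the set of points whose label lies below it \cite[Theorem~3.7]{SeWe2}. Quotients are obtained by deleting join-irreducible elements on which the others do not depend \cite[Lemma~4.2]{SeWe2}. We do the same with the intervals of a chain in place of points. The resulting labelings are instances of the polarized measures of \cite{SaWe1}.

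The new ingredient is a descent. In our basic example, realizing the join-covers of an element $p$ on an interval always creates a shorter interval, whose label $r$ lies \emph{above} $p$. For that reason $p$ does not depend on $r$, so $r$ can be deleted. In a representation of the quotient, the shorter interval would still be there, and it would contain a smaller copy of the original one. This is impossible in a finite chain.

We do not decide whether membership in $\bT$ or in $\bP$ can be tested algorithmically; see Section~\ref{S:Pbs}.

\section{Basic concepts}\label{S:Basic}

For a finite chain $C$, put $\cI(C)=\setm{(i,k)\in C^2}{i<k}$. The elements of $\cI(C)$ will be called \emph{pairs}. A \emph{subdivision} of a pair $(i,k)$ is a sequence $i=s_0<s_1<\dots<s_m=k$, and its \emph{pieces} are the pairs $(s_j,s_{j+1})$.

For $U\subseteq C$, let $\sA_U(C)$ be the set of all transitive $x\subseteq\cI(C)$ such that, whenever $i<j<k$ and $(i,k)\in x$,
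\begin{equation}\label{Eq:Pol}
(i,j)\in x\quad\text{if }j\in U,\qquad\text{and}\qquad
(j,k)\in x\quad\text{if }j\notin U.
\end{equation}
Ordered by inclusion, these are N. Reading's Cambrian lattices of type A \cite{Re06}. We use the following facts from \cite[Sections~5 and~6]{SaWe1}.

\begin{proposition}\label{P:Camb}
Let $C$ be a chain with $n\geq1$ elements.
\begin{enumerate}
\item Each $\sA_U(C)$ is a lattice. The meet of $x$ and $y$ is $x\cap y$, and their join is the transitive closure of $x\cup y$.
\item $\sA_C(C)$ is isomorphic to the Tamari lattice $\sA(n)$.
\item Each $\sA_U(C)$ embeds into $\sP(n)$, and $\sP(n)$ is a subdirect product of the lattices $\sA_U(C)$, for $U\subseteq C$.
\end{enumerate}
\end{proposition}

Thus a pair belongs to $x\vee y$ if{f} it has a subdivision whose pieces all lie in $x\cup y$.

If $C\oplus D$ is the ordinal sum of disjoint chains, then $(x,y)\mapsto x\cup y$ embeds $\sA_U(C)\times\sA_V(D)$ into $\sA_{U\cup V}(C\oplus D)$. Consequently, a finite product of Tamari lattices belongs to $\bT$, and a finite product of lattices of the form $\sA_U(C)$ belongs to $\bP$.

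For bounded lattices we refer to \cite[Chapter~II]{FJN}. We only need the fact that homomorphic images of finite bounded lattices are bounded.

\section{The lattices $\sL(\cF)$}\label{S:LF}

Throughout the paper, $N$ is a finite set with at least two elements. A \emph{family on $N$} is a set $\cF$, possibly empty, of nonempty subsets of $N$. A subset $J$ of $N$ is \emph{admissible} for $\cF$ if either $|J|\leq1$ or $J\subseteq I$ for some $I\in\cF$. Subsets of admissible sets are admissible.

\begin{definition}\label{D:LF}
Let $\Sigma(\cF)$ consist of the distinct \emph{letters}
\[
f,\quad v,\quad p,\quad a,\quad g_l\ (l\in N),\quad r_I\ (I\in\cF),
\]
with the partial ordering generated by
\[
f<v<p<r_I,\qquad a<r_I,\qquad f<g_l.
\]
Consider the following \emph{rules}, each with two premises and one conclusion:
\begin{align}
f,\,a&\Rightarrow v;\label{Eq:R1}\\
v,\,g_l&\Rightarrow p&&(l\in N);\label{Eq:R2}\\
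a,\,g_l&\Rightarrow r_I&&(l\in I\in\cF).\label{Eq:R3}
\end{align}
A rule is \emph{active} in a set $X$ of letters if both its premises lie in $X$. We denote by $\sL(\cF)$ the lattice, under inclusion, of all lower subsets $X$ of $\Sigma(\cF)$ that contain the conclusion of every rule active in $X$.
\end{definition}

Meets in $\sL(\cF)$ are intersections. No rule is active in a principal lower subset of $\Sigma(\cF)$. We may therefore identify each letter $s$ with the lower subset that it generates. Then $s\leq X$ means $s\in X$, and the rules describe join-covers of the letters.

\begin{lemma}\label{L:Joins}
Let $X$, $Y\in\sL(\cF)$.
\begin{enumerate}
\item $X\vee Y$ is the closure of $X\cup Y$ under the rules.
\item If one of the letters $f$, $a$, $g_l$ belongs to $X\vee Y$, then it belongs to $X\cup Y$.
\item $\bigwedge_{l\in J}(a\vee g_l)=a\vee p$, for every non-admissible $J\subseteq N$.
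\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the closure of $X\cup Y$ under the rules. None of $f$, $a$, $g_l$ is a conclusion, so (ii) will follow from (i). To prove (i), we check that $Z$ is a lower subset.

If $v\in Z$, then $f\in Z$, either because $v\in X\cup Y$ or because $f$ is a premise of \eqref{Eq:R1}. In the same way, $p\in Z$ implies $v\in Z$. Suppose that $r_I\in Z\setminus(X\cup Y)$. Then $a$ and some $g_l$ belong to $X\cup Y$, hence so does $f$. Now \eqref{Eq:R1} and \eqref{Eq:R2} give $v$, $p\in Z$. This proves (i).

For (iii), we have $a\vee p=\set{f,v,p,a}$ and
\[
a\vee g_l=\set{f,v,p,a,g_l}\cup\setm{r_I}{l\in I\in\cF}.
\]
As $J$ has at least two elements and is contained in no member of $\cF$, only $f$, $v$, $p$, $a$ remain in the intersection.
\end{proof}

The letters $r_I$ are maximal, and they are premises of no rule. This allows us to delete them.

\begin{lemma}\label{L:Quot}
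Let $\cF\subseteq\cF'$ be families on $N$. Then $X\mapsto X\cap\Sigma(\cF)$ is a surjective lattice homomorphism from $\sL(\cF')$ onto $\sL(\cF)$.
\end{lemma}

\begin{proof}
The map takes its values in $\sL(\cF)$ and preserves intersections. The premises of all rules for $\cF'$ lie in $\Sigma(\cF)$, so closing under the rules commutes with restriction to $\Sigma(\cF)$. By Lemma~\ref{L:Joins}(i), the map preserves joins. Its range contains $\es$ and all the letters of $\Sigma(\cF)$, hence all of $\sL(\cF)$.
\end{proof}

\begin{lemma}\label{L:Single}
Let $\cF'$ be obtained from $\cF$ by adding all singletons of $N$. Then $\sL(\cF)$ embeds into $\sL(\cF')$, and $\cF$ and $\cF'$ have the same admissible sets.
\end{lemma}

\begin{proof}
For $X\in\sL(\cF)$, put $\varepsilon(X)=X\cup\setm{r_{\set{l}}}{a,g_l\in X}$. Since $a$, $g_l\in X$ implies $p\in X$, the set $\varepsilon(X)$ belongs to $\sL(\cF')$. It is the least member of $\sL(\cF')$ containing $X$, so $\varepsilon$ preserves joins. We have $\varepsilon(X)\cap\Sigma(\cF)=X$, and a new letter $r_{\set{l}}$ lies in $\varepsilon(X)$ if{f} $a$, $g_l\in X$. Hence $\varepsilon$ is injective and preserves intersections. The last assertion is immediate.
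\end{proof}

\section{Labelings of chains}\label{S:Label}

In this section we fix a family $\cF$ on $N$ and construct homomorphisms into the lattices $\sA_U(C)$.

\begin{definition}\label{D:Label}
Let $C$ be a finite chain and $U\subseteq C$. A \emph{$U$-labeling} is a map $\lambda\colon\cI(C)\to\Sigma(\cF)$ such that, for all $i<j<k$ in $C$,
\begin{itemize}
\item[(L1)] $\lambda(i,j)\leq\lambda(i,k)$ if $j\in U$, and $\lambda(j,k)\leq\lambda(i,k)$ if $j\notin U$;
\item[(L2)] $\lambda(i,k)\leq\lambda(i,j)\vee\lambda(j,k)$ in $\sL(\cF)$.
\end{itemize}
A pair $(i,k)$ \emph{splits along} a rule $s,s'\Rightarrow s''$ if $\lambda(i,k)=s''$ and there is $j$, with $i<j<k$, such that $\set{\lambda(i,j),\lambda(j,k)}=\set{s,s'}$.

The labeling is \emph{adapted} to a sublattice $K$ of $\sL(\cF)$ if the following holds for every $X\in K$: each pair whose label is the conclusion of a rule active in $X$ splits along some rule active in $X$.
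\end{definition}

A homomorphism $h$ defined on $K$ \emph{detects} a letter $s$ if $h(X)\neq h(Y)$ for all $X$, $Y\in K$ with $s\in X\setminus Y$.

\begin{lemma}\label{L:Hom}
Let $\lambda$ be a $U$-labeling of $C$ adapted to $K$. Then
\[
h(X)=\setm{(i,k)\in\cI(C)}{\lambda(i,k)\in X}
\]
defines a lattice homomorphism $h\colon K\to\sA_U(C)$ that detects every letter in the range of $\lambda$.
\end{lemma}

\begin{proof}
The set $h(X)$ satisfies \eqref{Eq:Pol} by (L1), and it is transitive by (L2). Clearly $h$ preserves intersections and detects the labels.

Let $X$, $Y\in K$ and put $Z=X\vee Y$. We show that each $(i,k)\in h(Z)$ lies in $h(X)\vee h(Y)$, by induction on the size of the interval $[i,k]$. This is clear if $\lambda(i,k)\in X\cup Y$. Otherwise, by Lemma~\ref{L:Joins}(i), $\lambda(i,k)$ is the conclusion of a rule active in $Z$. So $(i,k)$ splits along a rule active in $Z$, into two shorter pairs that belong to $h(Z)$. The induction hypothesis and transitivity complete the proof.
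\end{proof}

For $I\in\cF$, let $C_I$ be a chain with $|I|+3$ elements
\[
o<u<u_l\ (l\in I)<e,
\]
where the $u_l$ come in any order. Define $\lambda_I$ on $\cI(C_I)$ by
\begin{equation}\label{Eq:lamI}
\begin{aligned}
\lambda_I(o,u)&=f,&\lambda_I(o,u_l)&=v,&\lambda_I(o,e)&=p,\\
\lambda_I(u,u_l)&=a,&\lambda_I(u,e)&=r_I,&\lambda_I(u_l,k)&=g_l\quad(k>u_l).
\end{aligned}
\end{equation}

\begin{lemma}\label{L:lamI}
The map $\lambda_I$ is a $C_I$-labeling. Every pair other than $(o,e)$ splits along every rule whose conclusion is its label, and $(o,e)$ splits along \eqref{Eq:R2} for every $l\in I$.
\end{lemma}

\begin{proof}
For fixed $i$, the label $\lambda_I(i,k)$ increases with $k$, which is (L1). Condition (L2) is trivial when $\lambda_I(i,j)=\lambda_I(i,k)$. The remaining triples are
\[
(o,u,u_l),\quad(o,u,e),\quad(o,u_l,e),\quad(u,u_l,e).
\]
They require $v\leq f\vee a$, $p\leq f\vee r_I$, $p\leq v\vee g_l$, and $r_I\leq a\vee g_l$, respectively, and all four inequalities hold. The first, third, and fourth triples provide the splittings.
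\end{proof}

The next lemma reduces every embedding question to the single letter $p$.

\begin{lemma}\label{L:Detect}
Let $K$ be a sublattice of $\sL(\cF)$, and suppose that some homomorphism $K\to\sA_U(C)$ detects $p$. Then $K\in\bP$. If $U=C$, then $K\in\bT$.
\end{lemma}

\begin{proof}
We show that every other letter is detected by a homomorphism from $\sL(\cF)$ to a Tamari lattice. By Lemma~\ref{L:Hom}, it suffices to exhibit labelings adapted to $\sL(\cF)$, with $U$ the whole chain.

For $f$, $a$, or $g_l$, use that letter as the label of the only pair of a two-element chain. For $v$, label the pairs $(0,1)$, $(1,2)$, $(0,2)$ of a three-element chain by $f$, $a$, $v$, respectively. For $r_I$, restrict $\lambda_I$ to $C_I\setminus\set{o}$ and use Lemma~\ref{L:lamI}.

Together with the given homomorphism, these finitely many maps separate the elements of $K$. Now apply the remark on products in Section~\ref{S:Basic}.
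\end{proof}

\begin{proposition}\label{P:OneSide}
Let $K$ be a sublattice of $\sL(\cF)$ and let $I\in\cF$. Suppose that every member of $K$ that contains some $g_l$ also contains some $g_l$ with $l\in I$. Then $K\in\bT$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:lamI} and the assumption, $\lambda_I$ is adapted to $K$. Its range contains $p$, so Lemmas~\ref{L:Hom} and~\ref{L:Detect} apply.
\end{proof}

In a permutohedron, we can combine $\lambda_I$ with the mirror image of another such labeling.

\begin{proposition}\label{P:TwoSides}
If $N=I\cup J$ with $I$, $J\in\cF$, then $\sL(\cF)\in\bP$.
\end{proposition}

\begin{proof}
Let $C$ be the chain
\[
o<d_l\ (l\in J)<d<u<u_l\ (l\in I)<e.
\]
Put $U=\set{u}\cup\setm{u_l}{l\in I}$ and $D=\set{d}\cup\setm{d_l}{l\in J}$. On $U\cup\set{o,e}$, define $\lambda$ by \eqref{Eq:lamI}. On $D\cup\set{o,e}$, use the mirror image of $\lambda_J$:
\[
\begin{aligned}
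\lambda(d,e)&=f,&\lambda(d_l,e)&=v,&\lambda(o,e)&=p,\\
\lambda(d_l,d)&=a,&\lambda(o,d)&=r_J,&\lambda(i,d_l)&=g_l\quad(i<d_l).
\end{aligned}
\]
Finally, for $i\in D$ and $k\in U$, put $\lambda(i,k)=f$ if $i=d$ or $k=u$, and $\lambda(i,k)=v$ otherwise.

We verify that $\lambda$ is a $U$-labeling. Reversing the chain and exchanging $I$ with $J$ carries this construction to one of the same form, and it exchanges $U$ with $D$. Triples inside $U\cup\set{o,e}$ or $D\cup\set{o,e}$ are covered by Lemma~\ref{L:lamI} and its mirror image. Up to this symmetry, any other triple $i<j<k$ has $i\in D$ and $j\in U$.

If $i=d$, then $\lambda(i,j)=\lambda(i,k)=f$. If $i\neq d$ and $j\neq u$, then $\lambda(i,j)=\lambda(i,k)=v$. If $i\neq d$ and $j=u$, then $\lambda(i,j)=f$, $\lambda(j,k)\geq a$, and $\lambda(i,k)=v$. In each case (L1) and (L2) hold.

The pair $(o,e)$ splits along \eqref{Eq:R2} at $u_l$ for $l\in I$ and at $d_l$ for $l\in J$, hence for every $l\in N$. Each pair $(d_l,u_{l'})$ splits along \eqref{Eq:R1} at $u$. The other pairs in $D\times U$ have label $f$, and all remaining pairs are covered by Lemma~\ref{L:lamI} and its mirror image. Thus $\lambda$ is adapted to $\sL(\cF)$, and Lemmas~\ref{L:Hom} and~\ref{L:Detect} apply.
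\end{proof}

\section{The quasi-identities \Q{\cF}}\label{S:QF}

\begin{definition}\label{D:QF}
Let $\cF$ be a family on $N$. Take variables $x$, $y$, and $z_l$ for $l\in N$, and put $z=\bigvee_{l\in N}z_l$. The quasi-identity \Q{\cF} has the premises
\begin{align}
x&\leq y\vee z_l&&(l\in N),\label{Eq:Q1}\\
x\wedge y&\leq z,\label{Eq:Q2}\\
\bigwedge_{l\in J}(y\vee z_l)&\leq x\vee y&&(J\subseteq N\text{ not admissible}),\label{Eq:Q3}
\end{align}
and the conclusion $x\leq y\vee(x\wedge z)$.
\end{definition}

\begin{lemma}\label{L:Fails}
The lattice $\sL(\cF)$ does not satisfy \Q{\cF}.
\end{lemma}

\begin{proof}
Take $x=p$, $y=a$, and $z_l=g_l$. The premises hold, by Lemma~\ref{L:Joins}(iii) and since $p\wedge a=\es$. On the other hand, $x\wedge z=f$, and $a\vee f=\set{f,v,a}$ does not contain $p$.
\end{proof}

We come to the descent argument.

\begin{proposition}\label{P:Descent}
Suppose that \Q{\cF} fails in $\sA_U(C)$. Then $N$ is the union of two admissible sets. If $U=C$, then $N$ itself is admissible.
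\end{proposition}

\begin{proof}
Let $x$, $y$, $z_l\in\sA_U(C)$ satisfy the premises but not the conclusion. Put $w=y\vee(x\wedge z)$, and choose $(o,e)\in x\setminus w$ with the interval $[o,e]$ minimal under inclusion. Call a point strictly between $o$ and $e$ \emph{upper} if it belongs to $U$, and \emph{lower} otherwise.

\begin{claim}\label{Cl:1}
If $i$ is upper, then $(o,i)\in w$ and $\setm{l\in N}{(i,e)\in y\vee z_l}$ is admissible. If $k$ is lower, then $(k,e)\in w$ and $\setm{l\in N}{(o,k)\in y\vee z_l}$ is admissible.
\end{claim}

\begin{proof}[Proof of Claim~\ref{Cl:1}]
A pair in $x\vee y$ whose interval is properly contained in $[o,e]$ belongs to $w$. Indeed, it has a subdivision with pieces in $x\cup y$; the pieces in $y$ lie in $w$, and so do those in $x$, by minimality.

Let $i$ be upper. By \eqref{Eq:Pol}, $(o,i)\in x$, so $(o,i)\in w$. Since $w$ is transitive and $(o,e)\notin w$, we get $(i,e)\notin w$, and therefore $(i,e)\notin x\vee y$. Meets being intersections, \eqref{Eq:Q3} gives the first assertion. The second is symmetric.
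\end{proof}

As $x\wedge z\leq w$, we have $(o,e)\notin z$. Among the pairs $(b,t)\notin z$ such that $b$ is lower or equal to $o$, and $t$ is upper or equal to $e$, choose one with minimal interval. For every point $j$ with $b<j<t$, minimality gives
\begin{equation}\label{Eq:bt}
(b,j)\in z\quad\text{if }j\text{ is upper},\qquad
(j,t)\in z\quad\text{if }j\text{ is lower}.
\end{equation}
By \eqref{Eq:Pol}, $(b,t)\in x$. It follows from \eqref{Eq:Q2} that
\begin{equation}\label{Eq:bty}
(b,t)\notin y.
\end{equation}

\begin{claim}\label{Cl:2}
For each $l\in N$, one of the following holds:
\begin{itemize}
\item[(A)] there is an upper point $i_l$ with $b<i_l<t$, $(i_l,t)\in y$, and $(i_l,e)\in y\vee z_l$;
\item[(B)] there is a lower point $k_l$ with $b<k_l<t$, $(b,k_l)\in y$, and $(o,k_l)\in y\vee z_l$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim~\ref{Cl:2}]
By \eqref{Eq:Q1}, the pair $(o,e)$ has a subdivision with pieces in $y\cup z_l$. Let $k$ be its first point such that $k>b$ and either $k\geq t$ or $k$ is lower. Let $i$ be the preceding point of the subdivision. Then either $i\leq b$, or $b<i<t$ and $i$ is upper. Put $i'=\max\set{i,b}$ and $k'=\min\set{k,t}$, so that $i'<k'$.

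Choose $q\in\set{y,z_l}$ with $(i,k)\in q$. If $i<b$, then $b$ is lower. If $t<k$, then $t$ is upper. Hence \eqref{Eq:Pol} yields $(i',k')\in q$.

By \eqref{Eq:bt}, either $i'=b$ or $(b,i')\in z$, and either $k'=t$ or $(k',t)\in z$. Since $(b,t)\notin z$, it follows that $(i',k')\notin z$. Therefore $q=y$, and both $(i,k)$ and $(i',k')$ belong to $y$.

By \eqref{Eq:bty}, we cannot have both $i\leq b$ and $k\geq t$. Nor can we have both $i>b$ and $k<t$. In that case $i$ would be upper and $k$ lower, so $(o,i)$, $(i,k)$, and $(k,e)$ would all lie in $w$, by Claim~\ref{Cl:1}.

Two cases remain. If $i>b$ and $k\geq t$, then (A) holds with $i_l=i$. If $i\leq b$ and $k<t$, then (B) holds with $k_l=k$.
\end{proof}

Let $N_A$ be the set of indices satisfying (A), and suppose that it is nonempty. Let $i$ be the least of the points $i_l$, for $l\in N_A$. For any $l\in N_A$, either $i=i_l$ or $i<i_l<t$. In the second case, $(i,t)\in y$ and \eqref{Eq:Pol} give $(i,i_l)\in y$. In both cases $(i,e)\in y\vee z_l$. By Claim~\ref{Cl:1}, $N_A$ is admissible.

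Symmetrically, using the greatest of the points $k_l$, we find that the set $N_B$ of indices satisfying (B) is admissible. By Claim~\ref{Cl:2}, $N=N_A\cup N_B$. If $U=C$, there are no lower points, so $N=N_A$.
\end{proof}

Quasi-identities are preserved by sublattices and products. Proposition~\ref{P:Camb} therefore gives the following.

\begin{corollary}\label{C:Descent}
If $N$ is not admissible, then \Q{\cF} holds throughout $\bT$. If $N$ is not the union of two admissible sets, then \Q{\cF} holds throughout $\bP$.
\end{corollary}

\section{Homomorphic images}\label{S:Main}

\begin{theorem}\label{T:Class}
Let $\cF$ be a family on $N$.
\begin{enumerate}
\item $\sL(\cF)$ is a homomorphic image of a member of $\bT$.
\item $\sL(\cF)\in\bT$ if{f} $N$ is admissible.
\item $\sL(\cF)\in\bP$ if{f} $N$ is the union of two admissible sets.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions in (ii) and (iii) are necessary, by Lemma~\ref{L:Fails} and Corollary~\ref{C:Descent}.

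If $N$ is admissible, then $N\in\cF$, because $|N|\geq2$. Proposition~\ref{P:OneSide}, with $I=N$, gives $\sL(\cF)\in\bT$.

Suppose that $N$ is the union of two admissible sets. By Lemma~\ref{L:Single}, we may assume that $\cF$ contains all singletons. Then $N$ is the union of two members of $\cF$, and Proposition~\ref{P:TwoSides} gives $\sL(\cF)\in\bP$.

Finally, $\sL(\cF\cup\set{N})$ belongs to $\bT$ by (ii), and it maps onto $\sL(\cF)$ by Lemma~\ref{L:Quot}. This proves (i).
\end{proof}

We can now answer the question of \cite{SaWe1}.

\begin{theorem}\label{T:Main}\hfill
\begin{enumerate}
\item The Tamari lattice $\sA(5)$ has a $17$-element sublattice with a $16$-element homomorphic image that embeds into no Tamari lattice.
\item The Tamari lattice $\sA(6)$ has a $29$-element sublattice with a $28$-element homomorphic image that embeds into no permutohedron.
\end{enumerate}
Hence no class between $\bT$ and $\bP$ is closed under homomorphic images, and no such class consists of the finite bounded members of a variety.
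\end{theorem}

\begin{proof}
Put $n=|N|$, and consider the families $\set{N}$ and $\es$ on $N$. The labeling $\lambda_N$ is adapted to $\sL(\set{N})$, and every letter occurs in it. By Lemma~\ref{L:Hom}, $\sL(\set{N})$ embeds into $\sA(n+3)$. By Lemma~\ref{L:Quot}, it maps onto $\sL(\es)$.

For the empty family, the admissible sets are those with at most one element. By Theorem~\ref{T:Class}, $\sL(\es)\notin\bT$ if $n=2$, and $\sL(\es)\notin\bP$ if $n=3$.

It remains to count. Seven members of $\sL(\es)$ contain no $g_l$, namely
\[
\es,\quad f,\quad v,\quad p,\quad a,\quad a\vee f,\quad a\vee p.
\]
For each nonempty set $G$ of letters $g_l$, there are three more, namely
\[
G\cup\set{f},\qquad G\cup\set{f,v,p},\qquad G\cup\set{f,v,p,a}.
\]
Thus $|\sL(\es)|=3\cdot2^n+4$. The element $a\vee p$ has two preimages in $\sL(\set{N})$, and every other element has one. So $|\sL(\set{N})|=3\cdot2^n+5$.

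The last assertion follows, as the finite bounded members of any variety form a class closed under homomorphic images.
\end{proof}

\begin{remark}
The $16$-element lattice above belongs to $\bP$, by Theorem~\ref{T:Class}(iii). So a sublattice of a permutohedron may satisfy all the identities of Tamari lattices and still embed into none of them.
\end{remark}

\section{Non-finite axiomatizability of $\bT$ relative to $\bV$}\label{S:NFB}

One might try to repair the failure of Theorem~\ref{T:Main} by adding finitely many conditions to the identities of $\bV$. We show that this cannot be done with universal sentences.

\begin{theorem}\label{T:Local}
For every positive integer $m$, there is a finite lattice in $\bV\setminus\bP$ all of whose $m$-generated sublattices belong to $\bT$.
\end{theorem}

\begin{proof}
Let $|N|=2^{m+1}+1$, and let $\cF$ consist of all subsets of $N$ with $2^m$ elements. Then $N$ is not the union of two admissible sets. By Theorem~\ref{T:Class}, $\sL(\cF)\in\bV\setminus\bP$.

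Let $K$ be the sublattice of $\sL(\cF)$ generated by $X_1$, \dots, $X_m$. For $l$, $l'\in N$, write $l\sim l'$ if the letters $g_l$ and $g_{l'}$ belong to the same sets $X_j$. This equivalence relation has at most $2^m$ classes, so some $I\in\cF$ meets all of them.

By Lemma~\ref{L:Joins}(ii), membership of $g_l$ defines a homomorphism from $\sL(\cF)$ to the two-element lattice. If $l\sim l'$, the corresponding homomorphisms agree on the generators of $K$, hence on $K$. So every member of $K$ that contains some $g_l$ contains one with $l\in I$. By Proposition~\ref{P:OneSide}, $K\in\bT$.
\end{proof}

\begin{corollary}\label{C:NFB}
Let $\mathbf{C}$ be a class of lattices with $\bT\subseteq\mathbf{C}\subseteq\bP$. No set of universal sentences in a bounded number of variables defines $\mathbf{C}\cap\bV$ among the finite members of $\bV$. In particular, neither finitely many quasi-identities nor finitely many forbidden sublattices suffice.
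\end{corollary}

\begin{proof}
Suppose that sentences in $m$ variables define $\mathbf{C}\cap\bV$. They hold throughout $\bT$. Hence they hold in all $m$-generated sublattices of the lattice given by Theorem~\ref{T:Local}, and therefore in that lattice itself. It would thus belong to $\mathbf{C}$, although it lies outside $\bP$.
\end{proof}

\section{Quasivarieties between $\bT$ and $\bV$}\label{S:Quasi}

We first determine when one of our quasi-identities fails in one of our lattices.

\begin{proposition}\label{P:Maps}
Let $\cF$ and $\cF'$ be families on $N$ and $N'$, respectively. Then the following are equivalent:
\begin{enumerate}
\item \Q{\cF} fails in $\sL(\cF')$.
\item Some map $\varphi\colon N\to N'$ sends every non-admissible set for $\cF$ onto a non-admissible set for $\cF'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(ii)$\Rightarrow$(i) Take $x=p$, $y=a$, $z_l=g_{\varphi(l)}$, and argue as in Lemma~\ref{L:Fails}.

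(i)$\Rightarrow$(ii) Let $X$, $Y$, $Z_l\in\sL(\cF')$ satisfy the premises but not the conclusion. Put $Z=\bigvee_{l\in N}Z_l$ and $W=Y\vee(X\cap Z)$, so that $X\not\subseteq W$.

Fix $l\in N$. By \eqref{Eq:Q1} and Lemma~\ref{L:Joins}(ii), each of the letters $f$, $a$, $g_j$ that belongs to $X$ belongs to $Y\cup Z_l$. By \eqref{Eq:Q2} it then belongs to $Z$. Therefore
\begin{equation}\label{Eq:Prime}
\text{each of }f,\ a,\ g_j\text{ that lies in }X\text{ lies in both }Z\text{ and }W.
\end{equation}
A letter in $X\setminus W$ belongs to $Y\vee Z_l$ but not to $Y\cup Z$. It is therefore the conclusion of a rule active in $Y\vee Z_l$.

This letter is not $v$. Otherwise $f\in X$, so $f\in Z\cap W$ by \eqref{Eq:Prime}, while $a\in Y\cup Z_l$. By \eqref{Eq:R1}, $v$ would lie in $W$ or in $Z$.

Nor is it of the form $r_I$. Otherwise $a\in X$, so $a\in Z\cap W$, while $g_j\in Y\cup Z_l$ for some $j\in I$. By \eqref{Eq:R3}, $r_I$ would lie in $W$ or in $Z$.

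Hence $X\setminus W=\set{p}$, and so $v\in W$ and $p\notin Z$. By \eqref{Eq:R2}, no $g_j$ belongs to $W$. In view of \eqref{Eq:Prime}, no $g_j$ belongs to $X\cup Y$. Since a rule with conclusion $p$ is active in $Y\vee Z_l$, we can choose, for each $l\in N$, an index $\varphi(l)\in N'$ with $g_{\varphi(l)}\in Z_l$.

Now $Z$ contains $f$ and some $g_j$, but not $p$. Hence it contains neither $v$ nor $a$. It follows that $a\notin X$, by \eqref{Eq:Prime}, and that $v\notin Y$, by \eqref{Eq:Q2}. As $v\in Y\vee Z_l$, the rule \eqref{Eq:R1} is active in $Y\vee Z_l$, and so $a\in Y$.

Let $J\subseteq N$ be non-admissible, and suppose that $\varphi(J)$ is admissible. If $\varphi(J)=\set{j}$, then $g_j\in X\vee Y$ by \eqref{Eq:Q3}, which is impossible. Otherwise $\varphi(J)\subseteq I$ for some $I\in\cF'$. Then $r_I\in Y\vee Z_l$ for all $l\in J$, so $r_I\in X\vee Y$ by \eqref{Eq:Q3}. Since $X\vee Y$ contains no $g_j$, we get $r_I\in X\cup Y$. But $r_I\in X$ implies $a\in X$, and $r_I\in Y$ implies $v\in Y$. Both are false.
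\end{proof}

For a finite simple graph $\Gamma$ with at least two vertices, let $\cF(\Gamma)$ be the family of all nonempty independent sets of vertices. The admissible sets are exactly the independent ones. By Corollary~\ref{C:Descent} and Proposition~\ref{P:Maps},
\begin{itemize}
\item[---] \Q{\cF(\Gamma)} holds throughout $\bP$ if $\Gamma$ is not bipartite;
\item[---] \Q{\cF(\Gamma)} fails in $\sL(\cF(\Gamma'))$ if{f} there is a graph homomorphism $\Gamma\to\Gamma'$.
\end{itemize}

\begin{theorem}\label{T:Cont}
There are $2^{\aleph_0}$ quasivarieties, each generated by finite lattices, that contain $\bT$ and are contained in $\bV$. The same holds for $\bP$ and the variety that it generates.
\end{theorem}

\begin{proof}
We use the standard construction of an antichain of graphs. By P. Erd\H{o}s \cite{Er59}, there are finite graphs whose girth and chromatic number are both arbitrarily large. Choose non-bipartite graphs $\Gamma_0$, $\Gamma_1$, \dots\ with strictly increasing chromatic numbers, such that the girth of each exceeds the number of vertices of every earlier one.

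Let $i<j$. The chromatic numbers rule out a homomorphism $\Gamma_j\to\Gamma_i$. A homomorphism $\Gamma_i\to\Gamma_j$ would send an odd cycle of $\Gamma_i$ to a closed walk of odd length smaller than the girth of $\Gamma_j$, which is impossible as well.

For a set $S$ of natural numbers, let $\mathbf{Q}_S$ be the quasivariety generated by $\bT$ and the lattices $\sL(\cF(\Gamma_j))$, for $j\in S$. By Theorem~\ref{T:Class}(i), $\mathbf{Q}_S\subseteq\bV$. By the two observations above, $\mathbf{Q}_S$ satisfies \Q{\cF(\Gamma_i)} if{f} $i\notin S$. Thus the $\mathbf{Q}_S$ are pairwise distinct. The same argument applies with $\bP$ in place of $\bT$.
\end{proof}

\section{Open problems}\label{S:Pbs}

Our results show that Gr\"atzer's problem cannot be solved by identities, even together with finitely many further universal sentences. They leave open its algorithmic form, which is Problem~(1) of \cite[Section~13]{SaWe1}.

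\begin{problem}
Is it decidable whether a finite lattice belongs to $\bT$, or to $\bP$?
\end{problem}

The number two in Theorem~\ref{T:Class}(iii) comes from the two kinds of points in a Cambrian lattice of type A. This suggests the following question.

\begin{problem}
Is there an integer $c$ such that, whenever $\sL(\cF)$ embeds into the weak order of a finite Coxeter group, $N$ is the union of $c$ admissible sets?
\end{problem}

\begin{problem}
What is the least size of a lattice in $\bV\setminus\bT$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Er59}
P. Erd\H{o}s, \emph{Graph theory and probability}, Canad. J. Math. \textbf{11} (1959), 34--38.

\bibitem{FJN}
R. Freese, J. Je\v{z}ek, and J.\,B. Nation, \emph{Free Lattices}, Math. Surveys Monogr. \textbf{42}, Amer. Math. Soc., Providence, 1995.

\bibitem{Ge94}
W. Geyer, \emph{On Tamari lattices}, Discrete Math. \textbf{133} (1994), 99--122.

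\bibitem{Gr71}
G. Gr\"atzer, \emph{Lattice Theory. First Concepts and Distributive Lattices}, W.\,H. Freeman, San Francisco, 1971.

\bibitem{Re06}
N. Reading, \emph{Cambrian lattices}, Adv. Math. \textbf{205} (2006), 313--353.

\bibitem{SaWe1}
L. Santocanale and F. Wehrung, \emph{Sublattices of associahedra and permutohedra}, Adv. in Appl. Math. \textbf{51} (2013), 419--445; arXiv:1103.3488.

\bibitem{SaWe2}
L. Santocanale and F. Wehrung, \emph{The equational theory of the weak Bruhat order on finite symmetric groups}, J. Eur. Math. Soc. \textbf{20} (2018), 1959--2003.

\bibitem{SeWe1}
M. Semenova and F. Wehrung, \emph{Sublattices of lattices of order-convex sets, I. The main representation theorem}, J. Algebra \textbf{277} (2004), 825--860.

\bibitem{SeWe2}
M. Semenova and F. Wehrung, \emph{Sublattices of lattices of order-convex sets, II. Posets of finite length}, Internat. J. Algebra Comput. \textbf{13} (2003), 543--564.

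\bibitem{Ur78}
A. Urquhart, \emph{A topological representation theory for lattices}, Algebra Universalis \textbf{8} (1978), 45--58.

\end{thebibliography}

\end{document}
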